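\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=500pt,textheight=650pt,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dist}{\operatorname{dist}}

\title{Weakly self-avoiding walk on $\Z$ has monotone escape speed\\
for nearest-neighbor steps, but not for longer steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greven and den Hollander conjectured that the escape speed of the weakly self-avoiding walk on $\Z$ increases with the repelling strength. Liu proved this for the simple random walk, first in continuous time and recently in discrete time with the quadratic potential. We prove it for every nearest-neighbor walk, lazy or biased, and in discrete time for a class of potentials that includes $t^p$ with $1<p\le2$. We show that it is false for longer steps: with steps $\pm1,\pm4$ the speed can decrease on a half-line, and with steps $-1,1,2$ it can jump down. For the continuous-time simple random walk, we strengthen monotonicity of the speed to stochastic monotonicity of the end-to-end distance at all large times, and we show that this can fail at short times.
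\end{abstract}

\section{Introduction}

The weakly self-avoiding walk, or Domb--Joyce model \cite{DJ}, reweights a random walk by a factor that is exponentially small in the number of its self-intersections. In one dimension, any amount of repulsion makes the walk ballistic. For the discrete-time simple random walk, Greven and den Hollander \cite{GH} proved in 1993 that there is a deterministic escape speed, which is analytic in the repelling strength. K\"onig proved a central limit theorem \cite{K96} and a law of large numbers for walks with bounded steps \cite{K94}. We refer to \cite{dH} for a survey.

It was conjectured in \cite{GH} that the speed is strictly increasing in the repelling strength. Liu \cite{Liu24} proved this for the continuous-time simple random walk and smooth superlinear potentials $\phi$ with $\phi(t)/t$ increasing. Very recently, Liu \cite{Liu26} settled the original conjecture, which concerns the discrete-time simple random walk and $\phi(t)=t^2$. That proof relies on the quadratic form of the potential.

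In this paper we ask how far the principle ``more repulsion, faster escape'' extends. We prove it for all nearest-neighbor walks, and beyond the quadratic potential in discrete time. We disprove it as soon as steps of length two are allowed. For the model of \cite{Liu24}, we also show that it holds for the whole law of the end-to-end distance at large times, but not at all times.

Several of our tools come from earlier work. The transfer matrix in edge local times is from \cite{GH} and rests on \cite{Knight}. The reduction to a covariance inequality follows \cite{GH,Liu24}. The induction in Section~\ref{sec:discrete} and the two lemmas on tails and log-concavity that it uses extend those of \cite{Liu26}. What we add there is a condition that replaces the quadratic potential (Lemma~\ref{lem:window}) and an estimate that handles laziness (Lemma~\ref{lem:thin}). Decompositions into irreducible bridges are classical \cite{Kesten,IV}. Rate functions with a linear piece, like ours, are known for the discrete-time and Brownian models \cite{dH,HHK}.

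\subsection{The model and main results}

Let $D:\Z\to[0,\infty)$ have finite support, with $D(\pm1)>0$. We consider two kinds of walks $X$, started at $0$, with expectation $E$ and local times $L_{T,x}$.
\begin{itemize}
\item In \emph{discrete time}, $D$ is the law of a step, $T\in\N_0$, and $L_{T,x}=\sum_{t=0}^T\mathbf 1_{X(t)=x}$.
\item In \emph{continuous time}, $D(0)=0$, the walk jumps by $k$ at rate $D(k)$, and $L_{T,x}=\int_0^T\mathbf 1_{X(t)=x}\,dt$.
\end{itemize}
The walk is \emph{nearest-neighbor} if $D(k)=0$ for $|k|\ge2$. It may then be biased and, in discrete time, lazy.

The words increasing and decreasing are meant in the weak sense. The potential $\phi\ge0$ is a function on $\N_0$ or $[0,\infty)$ with $\phi(0)=0$. We always assume that
\begin{align}
&\psi(t)=\phi(t)/t\text{ is increasing},\tag{H1}\label{H1}\\
&\lim_{t\to\infty}\psi(t)=\infty.\tag{H2}\label{H2}
\end{align}
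No regularity is required. For $g>0$, let
\[
H_T=\sum_x\phi(L_{T,x}),\qquad Z_T(j)=E\big[e^{-gH_T}\mathbf 1_{X(T)=j}\big],\qquad Z_T=\sum_jZ_T(j).
\]
The weakly self-avoiding walk measure $\P^{g,T}$ has density $e^{-gH_T}/Z_T$. We say that the walk has \emph{escape speed} $\theta(g)$ if, for each $\eps>0$, there is $c>0$ such that
\begin{equation}\label{LLN}
\P^{g,T}\Big(\Big|\frac{|X(T)|}T-\theta(g)\Big|\ge\eps\Big)\le e^{-cT}\qquad\text{for all large }T.
\end{equation}

In discrete time we need one more hypothesis. With $\delta(\ell)=\phi(\ell+2)-2\phi(\ell+1)+\phi(\ell)$, it is
\begin{equation}
\delta(k)>0\quad\text{and}\quad
\frac{\log(1+1/\ell)}{\log(1+1/k)}\le\frac{\delta(\ell)}{\delta(k)}\le2\qquad(1\le k\le\ell).\tag{H3}\label{H3}
\end{equation}
It holds for $t\log t$, for $t^p$ with $1<p\le2$, and for positive combinations of these (see Section~\ref{sec:discrete}).

\begin{theorem}\label{thm:mono}
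Consider any nearest-neighbor walk. In discrete time, assume \eqref{H3}. Then the walk has an escape speed for every $g>0$, the function $\theta$ is analytic, and $\theta'(g)>0$ for all $g>0$.
\end{theorem}

This contains the monotonicity theorems of \cite{Liu24} and \cite{Liu26}. The next theorem shows that the nearest-neighbor hypothesis cannot be dropped.

\begin{theorem}\label{thm:range}
Let $\phi(t)=t^2$.
\begin{enumerate}
\item[(i)] In discrete time, let $D(\pm1)=\frac1{2(1+\eps)}$ and $D(\pm4)=\frac{\eps}{2(1+\eps)}$. For every small enough $\eps>0$ there is $g_0$ such that, for all $g>g_0$, the walk has an escape speed and $\theta'(g)<0$.
\item[(ii)] In both discrete and continuous time, there are $D$ supported on $\{-1,1,2\}$ and $g_*>0$ such that the walk has an escape speed for all $g\ne g_*$ near $g_*$, and
\[
\lim_{g\uparrow g_*}\theta(g)>\lim_{g\downarrow g_*}\theta(g).
\]
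\end{enumerate}
\end{theorem}

Thus, for the quadratic potential, the speed is increasing for every $D$ supported on $[-R,R]$ if and only if $R=1$. The reason for (i) is that a reversal next to a long step can cost one self-intersection, while a reversal in a straight run costs two. The cheapest self-intersections therefore come with long steps, and suppressing them slows the walk. In (ii), the direction of escape changes at $g_*$.

Our last theorem concerns finite times in the model of \cite{Liu24}.

\begin{theorem}\label{thm:finite}
Consider the continuous-time simple random walk, $D(\pm1)=1$, and let $0<g_1<g_2$.
\begin{enumerate}
\item[(i)] For each $g>0$ there is a continuous convex $\mathcal I_g:[0,\infty)\to[0,\infty)$, vanishing only at $\theta(g)$, such that for every $M$,
\[
\tfrac1T\log\P^{g,T}(|X(T)|=j)=-\mathcal I_g(j/T)+o(1)\qquad\text{uniformly in }0\le j\le MT.
\]
The difference $\mathcal I_{g_1}-\mathcal I_{g_2}$ is strictly increasing on $[0,\infty)$.
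\item[(ii)] There is $T_0$ such that, for all $T\ge T_0$ and all integers $j\ge1$,
\begin{equation}\label{dom}
\P^{g_1,T}(|X(T)|\ge j)<\P^{g_2,T}(|X(T)|\ge j).
\end{equation}
\item[(iii)] There are a polynomial $\phi$ with non-negative coefficients and a time $T$ for which \eqref{dom} is reversed at $j=1$.
\end{enumerate}
\end{theorem}

We have not been able to remove \eqref{H3}, so the case $\phi(t)=t^3$ in discrete time remains open. We also do not know whether a symmetric continuous-time walk can have a non-monotone speed, or whether \eqref{dom} holds for all $T$ when $\phi(t)=t^2$.

Section~\ref{sec:2pt} expresses the two-point function through transfer matrices, and Section~\ref{sec:time} deduces the existence of the speed. Theorems~\ref{thm:mono}, \ref{thm:range} and \ref{thm:finite} are then proved in Sections~\ref{sec:mono}, \ref{sec:range} and \ref{sec:finite}, respectively.

\section{Two-point function}\label{sec:2pt}

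\subsection{Skeleton expansion}

For $\nu\in\R$, let $p(t)=e^{-g\phi(t)-\nu t}$. The two-point function $G_j(\nu)$ is $\int_0^\infty Z_T(j)e^{-\nu T}dT$ in continuous time and $\sum_TZ_T(j)e^{-\nu(T+1)}$ in discrete time. A \emph{skeleton} is a path $\omega=(\omega_0,\dots,\omega_N)$ with $\omega_0=0$ and non-zero steps. Let $n_x$ be its number of visits to $x$. Integrating out the holding times gives
\begin{equation}\label{skel}
G_j(\nu)=\sum_{\omega:\,\omega_N=j}\ \prod_{i=1}^ND(\omega_i-\omega_{i-1})\prod_{x:\,n_x\ge1}w(n_x),
\qquad w(n+1)=\frac1{n!}\int p\,d\mu_n.
\end{equation}
In continuous time, $\mu_n(dt)=t^ne^{-\Lambda t}dt$ with $\Lambda=\sum_kD(k)$. In discrete time, $\mu_n$ gives mass $s^k(n+k)!/k!$ to the point $n+k+1$ for each $k\ge0$, where $s=D(0)$ and $0^0=1$.

\subsection{Transfer matrices}

Let the walk be nearest-neighbor, and put $J=\sqrt{D(1)D(-1)}$. Define symmetric matrices
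\begin{align}
Q(m,m')&=\frac{J^{m+m'}}{m!\,m'!}\int p\,d\mu_{m+m'}&&(m,m'\ge0),\label{Q}\\
B(m,m')&=J\sqrt{Q(m-1,m')\,Q(m,m'-1)}=\sqrt{m'/m}\;JQ(m-1,m')&&(m,m'\ge1).\label{B}
\end{align}
For $r>0$, the sum $\sum_{m,m'}r^{m+m'}Q(m,m')$ equals $\int e^{(2Jr-\Lambda)t}p(t)dt$ or $\sum_{t\ge1}(2Jr+s)^{t-1}p(t)$. It is finite by \eqref{H2}. Hence $Q$ and $B$ are compact operators on $\ell^2$. They are analytic in $(g,\nu)$, since their entries are holomorphic for $\operatorname{Re}g>0$ and dominated by the entries at $(\operatorname{Re}g,\operatorname{Re}\nu)$.

All entries are positive. By the Perron--Frobenius and Kato--Rellich theorems \cite{RS}, $\lambda=\|Q\|$ and $\beta=\|B\|$ are simple eigenvalues with positive unit eigenvectors $h$ and $h_B$, all other eigenvalues have smaller modulus, and $\lambda,\beta,h,h_B$ are analytic. As functions of $\nu$, both $\lambda$ and $\beta$ have negative derivative and decrease from $\infty$ to $0$.

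\begin{lemma}\label{lem:gap}
We have $\beta<J\lambda$.
\end{lemma}

\begin{proof}
Extend $h_B$ by $h_B(0)=0$. The arithmetic-geometric mean inequality in \eqref{B} gives
\[
\beta\le J\sum_{m,m'\ge1}h_B(m)Q(m-1,m')h_B(m')\le J\|Qh_B\|.
\]
Since $h_B(0)=0$, the vector $h_B$ is not a multiple of $h$. Thus $\|Qh_B\|<\lambda$.
\end{proof}

\begin{proposition}\label{prop:G}
If $\beta<1$, there are $c,C>0$ such that $c\le G_{\pm j}(\nu)/(D(\pm1)\lambda)^j\le C$ for all $j\ge0$.
\end{proposition}

\begin{proof}
By reflection it suffices to treat $G_j$. Let $m_x$ be the number of steps of the skeleton from $x+1$ to $x$. The number of steps from $x$ to $x+1$ is $m_x+\mathbf 1_{0\le x<j}$, so the steps have total weight $D(1)^j\prod_xJ^{2m_x}$. We assign a factor $J^{m_x}$ to each end of the edge $\{x,x+1\}$.

A skeleton with given crossing numbers is specified by the order of the exits from each site. The only constraint is that the last exit from each visited site other than $j$ points towards $j$ (see \cite{Knight,GH}). A site $0\le x\le j$ has $m_{x-1}+m_x+1$ visits and $\binom{m_{x-1}+m_x}{m_x}$ admissible orders, so it contributes $Q(m_{x-1},m_x)$. A visited site $x>j$ has $m_{x-1}+m_x$ visits and $\binom{m_{x-1}+m_x-1}{m_x}$ orders, so it contributes $JQ(m_{x-1}-1,m_x)$. Sites $x<0$ are treated symmetrically. Therefore
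\[
G_j=D(1)^j\langle v,Q^{j+1}v\rangle,
\]
where $v(0)=1$, and for $m\ge1$, by \eqref{B},
\[
v(m)=\sqrt m\sum_{k\ge0}(B^kb)(m),\qquad b(m)=JQ(m-1,0)/\sqrt m.
\]
Since $\beta<1$, we have $v(m)=O(\sqrt m)$. Since $v(m+1)=J(Qv)(m)$, it follows that $v\in\ell^2$, which gives the upper bound. For the lower bound, $\langle v,Q^{j+1}v\rangle\ge Q^{j+1}(0,0)\sim h(0)^2\lambda^{j+1}$.
\end{proof}

\section{Time asymptotics}\label{sec:time}

In this section $D$ is arbitrary. Let $\chi_\pm(\nu,\xi)=\sum_{j\ge0}G_{\pm j}(\nu)\xi^j$.

\begin{proposition}\label{prop:LLN}
Fix $g>0$. Let $\Psi_\pm$ be $C^1$ functions near a point $(\nu_c,1)$, with $\del_\nu\Psi_\pm<0<\del_\xi\Psi_\pm$ and $\max_\pm\Psi_\pm(\nu_c,1)=1$. Suppose that, near this point, $\chi_\pm$ is finite if $\Psi_\pm<1$ and infinite if $\Psi_\pm>1$. Set
\[
\theta_\pm=-\frac{\del_\xi\Psi_\pm}{\del_\nu\Psi_\pm}(\nu_c,1),\qquad
\Theta=\{\pm\theta_\pm:\Psi_\pm(\nu_c,1)=1\}.
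\]
Then $T^{-1}\log Z_T\to\nu_c$, and $\P^{g,T}(\dist(X(T)/T,\Theta)\ge\eps)$ decays exponentially for each $\eps>0$.
\end{proposition}

\begin{proof}
By \eqref{H1}, $\phi$ is superadditive, so $Z_T$ is submultiplicative in the total local time. Hence $\lim T^{-1}\log Z_T$ exists. It equals the abscissa of convergence of $\sum_jG_j(\nu)$, which is $\nu_c$.

Let $Y_T$ be the sum of $Z_T(j)$ over those $j$ with $\dist(j/T,\Theta)\ge\eps$. We claim that $Y_Te^{-(\nu_c-c)T}$ is integrable (or summable) in $T$ for some $c>0$. By reflection, it is enough to consider $j\ge0$. If $\Psi_+(\nu_c,1)<1$, then $\chi_+(\nu_c-c,1)<\infty$ for small $c$, which suffices. Otherwise, let $a>0$ be small and put
\[
\xi=e^{\pm a},\qquad \nu=\nu_c\pm\theta_+a+\eps a/2.
\]
Then $\Psi_+(\nu,\xi)=1+\frac12\eps a\,\del_\nu\Psi_++o(a)<1$, so $\chi_+(\nu,\xi)<\infty$. When $\pm(j-\theta_+T)\ge\eps T$, we have $\xi^je^{-\nu T}\ge e^{-(\nu_c-\eps a/2)T}$. This proves the claim, and with it the proposition in discrete time.

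In continuous time, we use that $H_T$ is increasing in $T$. For $A\subset\Z$, this gives
\begin{equation}\label{avg}
\sum_{j\in A}Z_T(j)\le\int_{T-1}^T\ \sum_{i:\,\dist(i,A)\le\eps T}Z_S(i)\,dS+r_T,
\end{equation}
where $r_T$ is the probability of moving further than $\eps T$ within one unit of time. It decays faster than any exponential. Now the claim and \eqref{avg} give the conclusion with $3\eps$ in place of $\eps$.
\end{proof}

For a nearest-neighbor walk, assume by reflection that $D(1)\ge D(-1)$, and define $\nu_c(g)$ by $D(1)\lambda(g,\nu_c)=1$. Lemma~\ref{lem:gap} gives $\beta<1$ near $\nu_c$. By Proposition~\ref{prop:G}, we can apply Proposition~\ref{prop:LLN} with $\Psi_\pm=D(\pm1)\lambda\xi$. This proves \eqref{LLN} with the analytic function
\begin{equation}\label{theta}
\theta(g)=\frac1{\rho(g,\nu_c(g))},\qquad\rho=-\del_\nu\log\lambda.
\end{equation}

\section{Monotonicity of speed}\label{sec:mono}

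In this section the walk is nearest-neighbor, and $g>0$ and $\nu\in\R$ are arbitrary. We often use the following fact: if two measures have the same total mass, the second is positive, and the ratio of the first to the second is increasing, then the first has the larger upper tails.

\subsection{Reduction}

Let $\sP$ be the law of a triple $(m,t,m')$ given by
\begin{equation}\label{triple}
\frac1\lambda\,h(m)h(m')\frac{J^{m+m'}}{m!\,m'!}\,p(t)\,\mu_{m+m'}(dt).
\end{equation}
Here $t$ represents the local time at a site, and $m,m'$ the crossing numbers of its two edges. Both $m$ and $m'$ have law $h^2$, and $\sK(m,m')=Q(m,m')h(m')/(\lambda h(m))$ is a reversible Markov kernel. First-order perturbation theory gives $\rho=\sE t$ and $-\del_g\log\lambda=\sE\phi(t)$.

Let $e=\sE\phi(t)/\sE t$ be the energy per unit time. Then $\nu_c'=-e$ and $\del_g\rho=\del_\nu(e\rho)$, so \eqref{theta} gives
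\begin{equation}\label{dtheta}
\frac{\theta'(g)}{\theta(g)}=-\frac{\del_g\rho-e\,\del_\nu\rho}\rho=-\del_\nu e\qquad\text{at }\nu=\nu_c(g).
\end{equation}

Let $U=-\del_\nu\log h$, which lies in $L^2(h^2)$, and let $\tau(m)=\sE[t\mid m]$. Differentiating $Qh=\lambda h$ gives $U=\tau-\rho+\sK U$. Since $\sK$ has norm less than one on functions of mean zero,
\begin{equation}\label{U}
U=\text{const}+\sum_{i\ge0}\sK^i(\tau-\rho),
\end{equation}
with convergence in $L^2(h^2)$ and hence pointwise. Define
\[
u(t)=t+\sE[U(m)+U(m')\mid t].
\]
Differentiating \eqref{triple} gives $-\del_\nu\sE F(t)=\operatorname{Cov}(F(t),u(t))$ for $F(t)=t$ and for $F=\phi$. Hence
\begin{equation}\label{cov}
-\del_\nu\rho=\operatorname{Cov}(t,u(t)),\qquad-\rho\,\del_\nu e=\sE\big[(\phi(t)-et)\,u(t)\big].
\end{equation}

\begin{proposition}\label{prop:u}
Under the hypotheses of Theorem~\ref{thm:mono}, $u$ is strictly increasing.
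\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The function $\phi(t)-et=t(\psi(t)-e)$ has mean zero. By \eqref{H1} and \eqref{H2}, it is not almost surely zero, and it changes sign once, from negative to positive, at some $t_0$. So for strictly increasing $r$,
\begin{equation}\label{sign}
\sE\big[(\phi(t)-et)\,r(t)\big]=\sE\big[(\phi(t)-et)(r(t)-r(t_0))\big]>0.
\end{equation}
Proposition~\ref{prop:u} and \eqref{cov} now give
\begin{equation}\label{decr}
\del_\nu\rho<0,\qquad\del_\nu e<0\qquad\text{for all }g,\nu.
\end{equation}
Then $\theta'>0$ by \eqref{dtheta}.
\end{proof}

\subsection{Stochastic dominance in continuous time}\label{sec:cont}

Given $m$, the density of $t$ is proportional to $t^m$ times a function of $t$. So $t$ is stochastically increasing in $m$, and $\tau$ is increasing. Given $t$, the variables $m$ and $m'$ are independent, with law proportional to $h(m)(Jt)^m/m!$. This law is stochastically increasing in $t$. Hence $\sK$ preserves increasing functions, $U$ is increasing by \eqref{U}, and so is $u(t)-t$. This proves Proposition~\ref{prop:u} in continuous time.

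\subsection{Stochastic dominance in discrete time}\label{sec:discrete}

We first check the examples for \eqref{H3}. The case $t^2$ is clear. For $t^p$ with $1<p<2$, and for $t\log t$ with $p=1$, we have
\[
\delta(\ell)=C_p\int_0^\infty e^{-\ell y}(1-e^{-y})^2y^{-1-p}dy,\qquad
\log(1+1/\ell)=\int_0^\infty e^{-\ell y}(1-e^{-y})y^{-1}dy.
\]
So $\delta$ is decreasing. The ratio $\delta(\ell)/\log(1+1/\ell)$ is an average of the decreasing function $C_p(1-e^{-y})y^{-p}$ under a law that decreases stochastically in $\ell$. Hence it is increasing.

In discrete time $\sK$ need not preserve increasing functions. The failure is governed by
\[
\sigma_\ell=\ell\,\frac{p(\ell+1)}{p(\ell)},\qquad\text{for which}\qquad
\frac{\sigma_{\ell+1}}{\sigma_\ell}=\frac{\ell+1}\ell\,e^{-g\delta(\ell)}\qquad(\ell\ge1).
\]
Note that $\sigma_\ell/\ell$ is decreasing.

\begin{lemma}\label{lem:window}
Either $\sigma$ is increasing, or there is $q=e^{-\kappa}\in(0,1)$ such that
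\begin{equation}\label{window}
q\le\frac{\sigma_{\ell+1}}{\sigma_\ell}\le\frac{1-q^{\ell+1}}{1-q^\ell}\qquad(\ell\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\sigma$ is not increasing. By the lower bound in \eqref{H3}, there is $\ell_1$ such that $\sigma_{\ell+1}<\sigma_\ell$ exactly when $\ell\ge\ell_1$. Put $\kappa=2g\min_{k\le\ell_1}\delta(k)$. For $\ell\ge\ell_1$, the upper bound in \eqref{H3} gives $g\delta(\ell)\le\kappa$, so $q\le\sigma_{\ell+1}/\sigma_\ell\le1$. For $\ell<\ell_1$, we have $g\delta(\ell)\ge\kappa/2$, so
\[
1\le\frac{\sigma_{\ell+1}}{\sigma_\ell}\le\frac{\ell+1}\ell e^{-\kappa/2}
\le\frac{\sinh(\kappa(\ell+1)/2)}{\sinh(\kappa\ell/2)}e^{-\kappa/2}=\frac{1-q^{\ell+1}}{1-q^\ell}.\qedhere
\]
\end{proof}

We split the transition from $m$ to $m'$ into two stages. Let $n=t-1-m$, which is $m'$ plus the number of lazy steps at the site. For a positive log-concave $f\in\ell^2(\N_0)$, put
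\[
\tilde f(n)=\sum_{j=0}^n\binom njJ^js^{n-j}f(j),\qquad\text{so that}\qquad
(Qf)(m)=J^m\sum_{n\ge0}\binom{m+n}mp(m+n+1)\tilde f(n).
\]
Let $\eta_n(j)$ and $\pi_m(n)$ be the probability distributions proportional to the terms of these two sums. When $f=h$, they are the laws under $\sP$ of $m'$ given $(m,n)$ and of $n$ given $m$. A bar denotes an upper tail, as in $\bar\pi_m(k)=\sum_{n>k}\pi_m(n)$, and $\Delta$ denotes the forward difference. Let
\[
\gamma_n(j)=\bar\eta_{n+1}(j)-\bar\eta_n(j),\qquad\Gamma_m(k)=\bar\pi_{m+1}(k)-\bar\pi_m(k).
\]

\begin{lemma}\label{lem:thin}
The sequence $\tilde f$ is log-concave. Moreover, $\gamma_n\ge0$, $\gamma_n(j)=0$ for $j>n$, and
\begin{equation}\label{gamma}
\sum_j\gamma_n(j)\le1,\qquad\sum_j\frac{\gamma_n(j)}{j+1}\le\frac1{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
For $s=0$ this is clear. For $s>0$, the ratio $\eta_{n+1}(j)/\eta_n(j)$ is proportional to $1/(n+1-j)$, so $\gamma_n\ge0$. The function $r(j)=s+Jf(j+1)/f(j)$ is decreasing. By Pascal's rule, $\tilde f(n+1)/\tilde f(n)=\sum_j\eta_n(j)r(j)$, which is therefore decreasing in $n$. Next, the probability distribution
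\[
\frac{n+1-j}{n+1}\,\eta_{n+1}(j)+\frac{j+1}{n+1}\,\eta_{n+1}(j+1)
\]
is proportional to $\eta_n(j)r(j)$, so its tails are at most $\bar\eta_n(j)$. This says that $\gamma_n(j)\le\frac{j+1}{n+1}\eta_{n+1}(j+1)$, which implies \eqref{gamma}.
\end{proof}

The next lemma is a general form of \cite[Lemma 2.1]{Liu26}.

\begin{lemma}\label{lem:tail}
For all $m,k\ge0$,
\begin{equation}\label{tail1}
-1\le\frac{\Gamma_m(k)}{\pi_m(k+1)}\le\frac{k+1}{m+1}.
\end{equation}
If $\sigma$ is increasing, then $\Gamma_m\ge0$. If \eqref{window} holds, then
\begin{equation}\label{tail2}
-1\le\frac{\Gamma_m(k)}{(1-q^{k+1})\,\pi_m(k+1)}\le\frac{q^{m+1}}{1-q^{m+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha_m=\sum_k\pi_m(k)\sigma_{m+k+1}$. By the definition of $\pi_m$,
\[
\frac{\pi_{m+1}(k)}{\pi_m(k)}=\frac{\sigma_{m+k+1}}{\alpha_m},\qquad
\frac{\pi_m(k+1)}{\pi_m(k)}=\frac{\sigma_{m+k+1}}{k+1}\,\frac{\tilde f(k+1)}{\tilde f(k)}.
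\]
Let $\vartheta\in\R$, and let $b\ge0$ satisfy $b(0)=0$ with $b(k)/k$ decreasing. The signed measure
\[
\pi'(k)=(1-\vartheta b(k))\pi_m(k)+\vartheta b(k+1)\pi_m(k+1)
\]
has mass one and tails $\bar\pi_m(k)-\vartheta b(k+1)\pi_m(k+1)$. Also,
\[
\frac{\pi'(k)}{\alpha_m\pi_{m+1}(k)}=\frac{1-\vartheta b(k)}{\sigma_{m+k+1}}
+\vartheta\,\frac{b(k+1)}{k+1}\,\frac{\tilde f(k+1)}{\tilde f(k)}.
\]
The coefficient of $\vartheta$ in the last term is decreasing in $k$, by Lemma~\ref{lem:thin}. Thus, if $\vartheta\ge0$ and the first term on the right is decreasing, then $\Gamma_m(k)\ge-\vartheta b(k+1)\pi_m(k+1)$. If $\vartheta\le0$ and that term is increasing, then the reverse inequality holds.

For \eqref{tail1}, take first $b=\mathbf 1_{k\ge1}$ and $\vartheta=1$, and then $b(k)=k$ and $\vartheta=-1/(m+1)$. The second choice works because $\ell/\sigma_\ell$ is increasing. For increasing $\sigma$, take $\vartheta=0$. For \eqref{tail2}, take $b(k)=1-q^k$, with $\vartheta=1$ and then $\vartheta=-q^{m+1}/(1-q^{m+1})$. With $\ell=m+k+1$, the first term is then proportional to $q^\ell/\sigma_\ell$ and to $(1-q^\ell)/\sigma_\ell$, respectively. These are decreasing and increasing by \eqref{window}.
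\end{proof}

\begin{lemma}\label{lem:lc}
The eigenvector $h$ is log-concave.
\end{lemma}

\begin{proof}
We follow \cite[Section 2.2]{Liu26}. Since $\lambda^{-i}Q^if\to\langle f,h\rangle h$, it suffices to show that $Qf$ is log-concave whenever $f$ is. We have $(Qf)(m+1)/(Qf)(m)=J\alpha_m/(m+1)$, so we need $\alpha_{m+1}-\alpha_m\le\alpha_m/(m+1)$. With $\Gamma_m(-1)=0$, summation by parts gives
\[
\alpha_{m+1}-\alpha_m=\sum_{k\ge0}\big(\Gamma_m(k-1)+\pi_m(k)\big)(\sigma_{m+k+2}-\sigma_{m+k+1}).
\]
By \eqref{tail1}, the first factor lies between $0$ and $\frac{m+k+1}{m+1}\pi_m(k)$. The second is at most $\sigma_{m+k+1}/(m+k+1)$. The bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:u} in discrete time]
By Lemma~\ref{lem:lc}, we may take $f=h$. For a function $W$, let $\widehat W(n)=\sum_j\eta_n(j)(n-j+W(j))$. Then
\begin{equation}\label{hat}
\Delta\widehat W(n)=\Big(1-\sum_j\gamma_n(j)\Big)+\sum_j\gamma_n(j)\Delta W(j),
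\end{equation}
which is a convex combination of $1$ and increments of $W$.

Let $W_i(m)=m+\sum_{k<i}\sK^k(\tau-\rho)(m)$. By \eqref{U}, $W_i$ converges to $W(m)=m+U(m)$, up to a constant. Since $t=m+n+1$, we have $W_{i+1}(m)=2m+1-\rho+\sum_n\pi_m(n)\widehat W_i(n)$. If $W_i$ is increasing, then so is $\widehat W_i$, and summation by parts gives
\begin{equation}\label{rec}
\Delta W_{i+1}(m)=2+\sum_k\Gamma_m(k)\,\Delta\widehat W_i(k).
\end{equation}
If $\sigma$ is increasing, induction from $W_0(m)=m$ gives $\Delta W\ge2$. Otherwise \eqref{window} holds, and we prove by induction that
\begin{equation}\label{cone}
0\le\Delta W_i(m)\le\Omega(m+1),\qquad\Omega(k)=\frac2{1-q^k}.
\end{equation}
This is true for $i=0$. Assume it for $i$. Write $\Omega(k)=\frac2{\kappa k}+\Omega_0(k)$, where
\[
\Omega_0(k)=1+\coth(\kappa k/2)-\frac2{\kappa k}
\]
is increasing and at least $1$. By \eqref{hat} and Lemma~\ref{lem:thin},
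\[
0\le\Delta\widehat W_i(n)\le\frac2\kappa\sum_j\frac{\gamma_n(j)}{j+1}+\Omega_0(n+1)\le\Omega(n+1).
\]
Inserting this and \eqref{tail2} into \eqref{rec}, we obtain
\[
2\pi_m(0)\le\Delta W_{i+1}(m)\le2+\frac{2q^{m+1}}{1-q^{m+1}}=\Omega(m+1).
\]
This proves \eqref{cone} and shows that $\Delta W(m)\ge2\pi_m(0)>0$. In both cases, therefore, $W$ and $\widehat W$ are strictly increasing.

Finally, $u(t)=1+\sE[W(m)+\widehat W(n)\mid t]$. Given $t$, the law of $(m,n)$ on the line $m+n=t-1$ is proportional to
\[
\frac{J^mh(m)}{m!}\cdot\frac{\tilde h(n)}{n!}.
\]
Both factors are log-concave, so both marginals have likelihood ratios that increase when $t$ is replaced by $t+1$. Thus $m$ and $n$ increase stochastically, and at least one of their laws changes. Hence $u(t+1)>u(t)$.
\end{proof}

\section{Longer steps}\label{sec:range}

In this section $\phi(t)=t^2$, and $D$ is supported on $[-4,4]\setminus\{0\}$. The ratios $a_k=D(k)/D(1)$ satisfy $1\le a_{-1}\le2$, and $a_k\le\eps$ for $|k|\ge2$. In continuous time we take $D(1)=1$.

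\subsection{Renewal structure at strong repulsion}

Define
\[
z=D(1)w(1),\qquad y_n=w(n)/w(1)^n,\qquad y=y_2,\qquad\tau_n=-\del_\nu\log w(n).
\]
For fixed $g$, the variable $z$ decreases in $\nu$ from $\infty$ to $0$. We restrict $\nu$ to the interval on which $\frac14\le z\le2$.

\begin{lemma}\label{lem:y}
We have $y_n\le y^{n-1}$ and $\tau_1\le\tau_n\le n\tau_1$. The quantity $y$ is a positive continuous function of $(g,z)$ that does not depend on $D$. It tends to $0$ as $g\to\infty$, uniformly in $z\in[\frac14,2]$.
\end{lemma}

\begin{proof}
In discrete time, $y=e^{-2g}$, $y_n=y^{n(n-1)/2}$ and $\tau_n=n$.

In continuous time, let $M_k$ be the moments of the probability density $z^{-1}e^{-gt^2+\mu t}$ on $(0,\infty)$, where $\mu=-\nu-\Lambda$. Then $y_n=M_{n-1}/((n-1)!\,z^{n-1})$ and $\tau_n=M_n/M_{n-1}$. The sequence $M_k$ is log-convex. For a log-concave density on $(0,\infty)$, the sequence $M_k/k!$ is log-concave \cite{KPB}. These two facts give the inequalities. Finally, $M_1\le\max(\mu,0)/(2g)+g^{-1/2}$, and for $\mu>0$ we have $2\ge z\ge\frac12\sqrt{\pi/g}\,e^{\mu^2/4g}$. Hence $y=M_1/z\to0$.
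\end{proof}

After multiplication by $D(1)$, the term of a skeleton $\omega$ in \eqref{skel} is
\[
\wt(\omega)=z^{N+1}\prod_ia_{\omega_i-\omega_{i-1}}\prod_xy_{n_x}.
\]
A \emph{break} is a step from $x$ to $x+1$ such that no other step crosses $x+\frac12$. Let $N_{\rm l}$ be the number of steps of length at least two, and let $N_{\rm r}=\sum_{x:n_x\ge1}(n_x-1)$ be the number of repeated visits.

Suppose that $\omega_N\ge0$ and that $\omega$ has no break. Each half-integer between $\min\omega$ and $\max\omega$ is crossed either by a long step or by at least two unit steps. In the latter case it is adjacent to a site that is visited more than once. Thus $\max\omega-\min\omega\le4N_{\rm l}+2N_{\rm r}$, and so
\[
N\le4N_{\rm l}+3N_{\rm r}.
\]
There are at most $8^N$ skeletons with $N$ steps, and for $\xi\le2$ each has $\wt(\omega)\xi^{\omega_N}\le2\cdot64^N\eps^{N_{\rm l}}y^{N_{\rm r}}$. Hence, if $\eps$ and $y$ are below a small absolute constant, the sum of $\wt(\omega)\xi^{\omega_N}$ over break-free skeletons with $\omega_N\ge0$ converges geometrically in $N$. The terms with $N\ge1$ sum to $O(\eps+y)$, and those with $N_{\rm r}\ge k$ sum to $O(y^k)$, even after insertion of a factor $N$. The implied constants do not depend on $D$. The same statements hold after reflection.

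Let $\mathcal B_+$ be the set of break-free skeletons with $0\le\omega_i\le\omega_N$ for all $i$, including the one with $N=0$. Let $\mathcal B_-$ be its mirror image, and define
\begin{equation}\label{Psi}
\Psi_\pm(\nu,\xi)=a_{\pm1}\sum_{\omega\in\mathcal B_\pm}\wt(\omega)\,\xi^{|\omega_N|+1}.
\end{equation}
Cut a skeleton with $\omega_N\ge0$ at all of its breaks. The pieces are break-free and occupy disjoint intervals. The first piece ends at its maximum, the last starts at its minimum, and the others are translates of elements of $\mathcal B_+$. Conversely, any such pieces can be joined by breaks. Therefore
\[
\chi_\pm=E_\pm+E'_\pm\sum_{k\ge0}\Psi_\pm^k
\]
with finite positive $E_\pm$ and $E_\pm'$.

The functions $\Psi_\pm$ are analytic in $(g,\nu,\xi)$, because $|w(n)|$ is bounded by its value at $(\operatorname{Re}g,\operatorname{Re}\nu)$. Since $\Psi_\pm(\nu,1)=a_{\pm1}z+O(\eps+y)$, for small $\eps$ and large $g$ the equation $\Psi_\pm(\nu,1)=1$ has a unique solution $\nu_\pm(g)$ with $\frac14<z<2$. This solution is analytic in $g$. Proposition~\ref{prop:LLN} applies with $\nu_c=\max(\nu_+,\nu_-)$.

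\subsection{Proof of Theorem~\ref{thm:range}(i)}

Here $\Psi_+=\Psi_-=\Psi$, so the escape speed exists. The function $\Psi$ is a convergent power series in $(z,\xi,\eps,y)$. We find its terms of degree at most one in each of $\eps$ and $y$. They come from skeletons with $N_{\rm l}\le1$ and $N_{\rm r}\le1$.

If some unit step is taken twice, then $N_{\rm r}\ge2$. This happens if a half-integer is crossed by unit steps only, since it must then be crossed at least three times. It also happens if the long step is $-4$. So a non-trivial skeleton has the single long step $+4$, from $0$ to $\omega_N=4$. The possibilities are $(0,4)$, $(0,1,0,4)$ and $(0,4,3,4)$. Hence, modulo the ideal generated by $\eps^2$ and $y^2$,
\[
\Psi\equiv z\xi+\eps z^2\xi^5+2\eps yz^4\xi^5.
\]
At $\xi=1$, the equation $\Psi=1$ has the analytic solution $z\equiv1-\eps-2\eps y$. Since $-\del_\nu=z\del_z$, the speed is analytic in $(\eps,y)$, and
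\[
\theta=\frac{\del_\xi\Psi}{z\,\del_z\Psi}\equiv\frac{1+4\eps+8\eps y}{1+\eps+6\eps y}\equiv1+3\eps+2\eps y.
\]
Thus $\del_y\theta=2\eps+O(\eps^2+y)$. This is positive when $\eps$ is small and $y$ is a small multiple of $\eps$ or less. As $y=e^{-2g}$, we conclude that $\theta'(g)<0$ for all large $g$. \qed

\subsection{Proof of Theorem~\ref{thm:range}(ii)}

Fix a small $a_2=\eps$. We will tune $a_{-1}=b\in[1,2]$. Choose $g_0$ such that $y\le c\eps$ for all $g\ge g_0$, where $c$ is a small absolute constant. Let $y_0>0$ be the minimum of $y$ over $z\in[\frac14,2]$ at $g=g_0$.

The only negative step is $-1$. So if a skeleton in $\mathcal B_-$ has a positive step, both ends of that step are visited at least twice. Hence $\Psi_-(\nu,1)=bz+O(y^2)$, and $z=1/b+O(y^2)$ at $\nu=\nu_-$.

Let $F(b)$ be the contribution of the terms with $N_{\rm r}=0$ to $\Psi_+$ at $z=1/b$ and $\xi=1$. The terms with $N_{\rm r}\ge1$ include that of $(0,1,0,2)$, which is $b\eps yz^4\ge\eps y/256$. Therefore, for $g\ge g_0$,
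\begin{equation}\label{tune}
F(b)+\frac{\eps y}{512}\le\Psi_+(\nu_-,1)\le F(b)+O(y).
\end{equation}
The function $F$ is continuous, with $F(1)\ge1+\eps$ and $F(2)<1$. Choose $b$ such that $1-\eps y_0/512<F(b)<1$. By \eqref{tune}, $\nu_+>\nu_-$ at $g=g_0$, and $\nu_+<\nu_-$ for all large $g$. By analyticity, $\nu_+-\nu_-$ has an isolated zero $g_*>g_0$ at which it changes sign from positive to negative. By Proposition~\ref{prop:LLN}, the escape speed is $\theta_+$ just below $g_*$ and $\theta_-$ just above it, where
\[
\theta_\pm=\frac{\sum_{\mathcal B_\pm}\wt(\omega)(|\omega_N|+1)}{\sum_{\mathcal B_\pm}\wt(\omega)\sum_x\tau_{n_x}}\qquad\text{at }\nu=\nu_\pm.
\]
Both are continuous in $g$, so it remains to compare them at $g_*$, where $\nu_+=\nu_-$.

A skeleton in $\mathcal B_-$ visits $|\omega_N|+1$ sites, and $\tau_n\ge\tau_1$. Thus $\theta_-\le1/\tau_1$. For $\mathcal B_+$, we use $\sum_x\tau_{n_x}\le(N+1)\tau_1$. Skeletons in $\mathcal B_+$ with $N_{\rm r}=0$ have $\omega_N\ge N$, and $(0,2)$ has $\omega_N=N+1$. Hence
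\[
\sum_{\mathcal B_+}\wt(\omega)(\omega_N-N)\ge\eps z^2-O(y)>0.
\]
This gives $\theta_+>1/\tau_1\ge\theta_-$. \qed

\section{Monotonicity at finite time}\label{sec:finite}

In this section $X$ is the continuous-time simple random walk, so $J=1$ and $\Lambda=2$. By \eqref{skel} before integration over $T$, a skeleton with $N$ steps contributes
\begin{equation}\label{simplex}
T^Ne^{-2T}\int\prod_x\frac{\ell_x^{n_x-1}}{(n_x-1)!}\,e^{-g\phi(T\ell_x)}\,d\ell
\end{equation}
to $Z_T$. The product is over its range, and the integral is over the simplex $\sum_x\ell_x=1$.

\subsection{The rate function}

The matrix $B$ describes sites that the walk visits and then retreats from. We first show that such sites cost more energy per unit time. Let $e_B=\del_g\beta/\del_\nu\beta$.

\begin{lemma}\label{lem:eB}
We have $e_B>e$ for all $g$ and $\nu$.
\end{lemma}

\begin{proof}
Let $\tilde p(t)=e^{-2t}p(t)$, and let
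\[
F(t)=\sum_{m\ge0}h(m)\frac{t^m}{m!},\qquad F_B(t)=\sum_{m\ge1}h_B(m)\frac{t^{m-1/2}}{\sqrt{m!\,(m-1)!}}.
\]
Under $\sP$, the density of $t$ is $\tilde pF^2/\lambda$. Similarly, $e_B=\int\phi\,\tilde pF_B^2\big/\int t\,\tilde pF_B^2$. By \eqref{sign}, it suffices to show that $F_B/F$ is strictly increasing.

Let $\mathcal A_0,\mathcal A_1$ be the operators on $L^2(\tilde p\,dt)$ with the modified Bessel kernels $I_0(2\sqrt{tt'})$ and $I_1(2\sqrt{tt'})$. By the power series of these kernels, each operator has the form $\mathcal V\mathcal V^*$, with $\mathcal V^*\mathcal V=Q$ and $\mathcal V^*\mathcal V=B$, respectively. Hence $\mathcal A_0F=\lambda F$ and $\mathcal A_1F_B=\beta F_B$, and $\beta^{-n}\mathcal A_1^nF$ converges to a positive multiple of $F_B$.

Sample $m$ given $t$, and then $t'$ given $m$, both according to $\sP$. Given $t$, the density of $t'$ is $I_0(2\sqrt{tt'})\tilde p(t')F(t')/(\lambda F(t))$, so
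\[
\frac{\mathcal A_1(rF)(t)}{F(t)}=\lambda\,\sE\Big[\frac{I_1}{I_0}(2\sqrt{tt'})\,r(t')\Bigm|t\Big].
\]
By Section~\ref{sec:cont}, $t'$ is stochastically increasing in $t$. The ratio $I_1(x)/I_0(x)$ is strictly increasing, as it is the mean of $\cos\vartheta$ under the weight $e^{x\cos\vartheta}$. So the right-hand side is strictly increasing whenever $r$ is positive and increasing. Iterating from $r=1$ shows that $F_B/F$ is increasing. One more application shows that it is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(i)]
Define $\nu_B(g)$ by $\beta=1$. Then $\nu_B<\nu_c$ by Lemma~\ref{lem:gap}, and $\nu_B'=-e_B$. For $v\ge0$, let
\[
f_g(v)=\min_{\nu\ge\nu_B}\big[\nu+v\log\lambda(g,\nu)\big],\qquad\mathcal I_g(v)=\nu_c(g)-f_g(v).
\]
The minimum is attained because $\lambda\ge Q(0,0)\ge c/\nu$ for large $\nu$. The bracket has $\nu$-derivative $1-v\rho$. By \eqref{decr}, the minimizer $\nu_v$ is unique: it equals $\nu_B$ if $v\rho(\nu_B)\le1$, and otherwise it solves $v\rho(\nu_v)=1$. It follows that $\mathcal I_g$ is continuous, convex and non-negative, and that it vanishes only at $\theta(g)$.

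The envelope theorem, applied in the variable $\nu-\nu_B\ge0$, gives
\[
-\del_gf_g(v)=(1-v\rho)\,e_B+v\rho\,e\qquad\text{at }\nu=\nu_v.
\]
For $v\le1/\rho(\nu_B)$, this is strictly decreasing in $v$ by Lemma~\ref{lem:eB}. For larger $v$ it equals $e(\nu_v)$, which is strictly decreasing in $v$ by \eqref{decr}. Integrating over $g\in[g_1,g_2]$ shows that $\mathcal I_{g_1}-\mathcal I_{g_2}$ is strictly increasing.

It remains to show that $T^{-1}\log Z_T(j)\to f_g(v)$ whenever $j\ge0$ and $j/T\to v$. Uniformity on compact sets then follows from the continuity of $f_g$. The upper bound follows from \eqref{avg} and Proposition~\ref{prop:G}, applied at any $\nu>\nu_B$.

For the lower bound, take $\nu=\nu_v$ and $0<\eps<1$, and put
\[
\rho_B=-\del_\nu\log\beta,\qquad k=\lfloor(1+2\eps-v\rho)T/\rho_B\rfloor.
\]
Below, $C$ denotes constants that do not depend on $\eps$ or $T$. Either $\beta=1$ or $v\rho=1$, so $\beta^k\ge e^{-C\eps T}$. In $G_j(\nu)$, keep only the paths with
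\[
m_{-1}=0,\qquad m_j=m_{j+k}=1,\qquad m_{j+k+1}=0.
\]
By the proof of Proposition~\ref{prop:G}, their total weight is $Q^{j+1}(0,1)B^k(1,1)Q(0,0)\ge c\lambda^j\beta^k$.

Normalize this weight to a probability measure. The crossing numbers and local times on $[0,j]$ and on $(j,j+k]$ then form the stationary Markov chains associated with $Q$ and $B$, conditioned on their end values. The conditioning events have probabilities bounded below, and the mean local times of the two chains are $\rho$ and $\rho_B$. By the ergodic theorem, with probability tending to one, the duration $S$ of the path lies in $[T,(1+3\eps)T]$ and the number of jumps is at most $CT$. So for some $S$ in this interval, the paths with at most $CT$ jumps contribute at least $\lambda^je^{\nu T-C\eps T-o(T)}$ to $Z_S(j)$.

In \eqref{simplex}, every factor other than $T^N$ is decreasing in $T$. Passing from time $S$ to time $T$ therefore costs at most a factor $(T/S)^{CT}\ge e^{-3C\eps T}$. Letting $\eps\to0$ completes the proof.
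\end{proof}

\subsection{Large times}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(ii)]
Let $R_T(j)$ be the ratio of the probabilities of $|X(T)|=j$ at $g_2$ and at $g_1$. The function $\mathcal I_{g_1}-\mathcal I_{g_2}$ is negative at $\theta(g_1)$ and positive at $\theta(g_2)$. By part (i), there are $\theta(g_1)<v_1<v_2<\theta(g_2)$ such that, for every $M$ and all large $T$,
\[
R_T(j)<1\quad(j\le v_1T),\qquad R_T(j)>1\quad(v_2T\le j\le MT).
\]
We claim that $R_T(j)>1$ also for $j\ge MT$, if $M$ and $T$ are large. Then \eqref{dom} holds for $1\le j\le v_1T$ and for $j\ge v_2T$. For the remaining $j$, its left side tends to $0$ and its right side tends to $1$, by \eqref{LLN}.

To prove the claim, let $\psi_0=\psi(0+)$. Since $\nu_c'=-e<-\psi_0$, the number $\eta$ defined by
\[
5\eta=\nu_c(g_1)-\nu_c(g_2)-(g_2-g_1)\psi_0
\]
is positive. Choose $a>0$ with $g_2(\psi(a)-\psi_0)\le\eta$. The probability that $X$ makes $j$ jumps by time $T$, all to the right, is $P_j=e^{-2T}T^j/j!$. Since $H_T\ge\psi_0T$, for $j\ge MT$ we have
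\[
Z_T(j)\big|_{g_1}\le e^{-g_1\psi_0T}e^{-2T}\sum_{k\ge0}\frac{T^{j+2k}}{k!\,(j+k)!}\le P_j\,e^{-g_1\psi_0T+T/M}.
\]

For a lower bound at $g_2$, divide $[0,T]$ into $k=\lceil2T/a\rceil$ equal cells. If all jumps go to the right and every cell contains one, then all local times are at most $a$, so $H_T\le\psi(a)T$. Compare the $j$ uniform jump times with a Poisson number of uniform points of mean $j/2$. This shows that every cell is occupied with probability at least $(1-e^{-j/2k})^k-e^{-j/8}$, which exceeds $e^{-\eta T}$ for large $M$ and $T$. Hence
\[
Z_T(j)\big|_{g_2}\ge P_j\,e^{-g_2\psi_0T-2\eta T}.
\]
Taking $M\ge1/\eta$ and using $T^{-1}\log Z_T\to\nu_c$, we get $R_T(j)\ge e^{\eta T}$ for large $T$.
\end{proof}

\subsection{Short times}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(iii)]
Let $\phi(t)=(t/T)^2+(t/(0.3\,T))^M$, and put $\ell_x=L_{T,x}/T$. As $M\to\infty$, the weight $e^{-gH_T}$ converges almost surely to
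\[
e^{-g|\ell|^2}\mathbf 1\{\max_x\ell_x<0.3\},\qquad|\ell|^2=\sum_x\ell_x^2.
\]
By dominated convergence, it suffices to show that, for this weight and small $T$, the probability of $X(T)=0$ is strictly larger at $g_2$ than at $g_1$.

The walk must now visit at least four sites. Let $\langle\cdot\rangle_g$ be the average, with weight $e^{-g|\ell|^2}$, over those $\ell\in[0,0.3)^4$ with $\sum_x\ell_x=1$. As $T\to0$, the main contribution to $Z_T$ comes from the two monotone skeletons with three steps. The main contribution to $Z_T(0)$ comes from the closed skeletons with six steps and four sites. If the sites are labeled $1,\dots,4$, these are the six rotations of the cycle $1,2,3,4,3,2$. Their polynomial factors in \eqref{simplex} sum to
\[
\ell_1\ell_2\ell_3+2\cdot\tfrac12\ell_2^2\ell_3+2\cdot\tfrac12\ell_2\ell_3^2+\ell_2\ell_3\ell_4=\ell_2\ell_3.
\]
By the symmetry of the four coordinates, the probability of $X(T)=0$ is therefore
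\[
\frac{T^3}2\langle\ell_2\ell_3\rangle_g+O(T^4)=\frac{T^3}{24}\big(1-\langle|\ell|^2\rangle_g\big)+O(T^4).
\]
The derivative of $\langle|\ell|^2\rangle_g$ in $g$ is minus the variance of $|\ell|^2$, which is strictly negative. This finishes the proof.
\end{proof}

\end{document}
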